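\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\pf}[1]{\noindent{\bf Proof#1.} }
\newcommand{\qd}{\hfill$\Diamond$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp geometric inequalities for circle packings\\ and circle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parrilo and Peretz showed that the sides of the gap between three mutually
tangent circles are super-additive functions of the radii. We prove the
stronger inequality in which sums are replaced by geometric means, and show
that no smaller power mean will do. This inequality extends to gaps with
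arbitrary angles and to the hyperbolic plane, and the additive one extends to
the sphere. For the angle at the center of one of three intersecting circles
we determine, in all three geometries, exactly which intersection angles and
which exponents $p\ge0$ give a valid inequality.
\end{abstract}

\section{Introduction}

The centers of three mutually tangent circles of radii $R,a,b$ form a
triangle. Write $\theta(R,a,b)$ for its angle at the center of the first
circle. Our starting point is the inequality
$$
\theta(R,a,b)\cdot\theta(S,c,d)\le\theta\bigl(\sqrt{RS},\sqrt{ac},\sqrt{bd}\,\bigr)^2 ,
$$
in which equality holds only for proportional triples. In its weighted form it
implies the inequality of Parrilo and Peretz \cite{PP},
\begin{equation}\label{eq:PP}
R\,\theta(R,a,b)+S\,\theta(S,c,d)\le (R+S)\,\theta(R+S,a+c,b+d),
\end{equation}
together with an analogue of \eqref{eq:PP} for every positive exponent $p$.
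The purpose of \eqref{eq:PP} in \cite{PP} was the super-additivity of a
variant of Thurston's relaxation mapping. The proof there treats the function
$R/(1-\sin(\theta/2))$, and ends with a sum of squares certificate, found by
semidefinite programming, for a polynomial of degree 20. The closest later
work that we know of is that of Wu \cite{Wu}, who proved that the inradius and
the square root of the area of a triangle are super-additive in the sides.

Thurston's theory \cite{Th} is not confined to tangent circles or to the
Euclidean plane, so one wants to know how far \eqref{eq:PP} reaches. For
overlapping circles the left side of \eqref{eq:PP} has two readings. If
$R\theta$ is read as a side of the gap between the circles, the multiplicative
inequality holds whenever there is a gap (Theorem~2). If $\theta$ is read as
the angle at the center, which is what the relaxation mapping needs, then
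\eqref{eq:PP} can fail. We find the exact range of angles and exponents
(Theorem~3). The critical exponent is the same in all three geometries. For
Thurston's non-obtuse angles it is at most $2$, and \eqref{eq:PP} itself holds
exactly when the three intersection angles add up to at most $\pi$.

No computer is needed for the proofs, and several of the tools are classical.
The logarithmic convexity of sums of monomials underlies geometric programming
\cite{DPZ}. The $p$-sums, and the passage from geometric means to all $p>0$,
are modeled on Brunn--Minkowski theory \cite{Fi,BLYZ}. Inverse trigonometric
functions are removed by the Schwab--Borchardt iteration \cite{Ca}. The
quadratic form $Q$ and the numbers $\gamma_i$ below are familiar from rigidity
proofs for circle patterns \cite{Guo,Zh}. The concavity in the variational
method of Colin de Verdi\`ere \cite{CdV} is a different property: it belongs
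to a potential whose derivatives are the angles.

\section{The $p$-concavity of arcs}

For $u,v>0$ and $0<\lambda<1$ put
$$
M_p(u,v)=\bigl(\lambda u^p+(1-\lambda)v^p\bigr)^{1/p},\qquad
M_0(u,v)=u^\lambda v^{1-\lambda},\qquad u\oplus_p v=(u^p+v^p)^{1/p},
$$
the last for $p>0$ only. On vectors these operations act coordinatewise. We
call a positive function $f$ on $\R_+^d=(0,\infty)^d$ {\bf $p$-concave} if
\begin{equation}\label{eq:pconc}
M_p\bigl(f(r),f(\tilde r)\bigr)\le f\bigl(M_p(r,\tilde r)\bigr)
\qquad\text{for all } r,\tilde r,\lambda .
\end{equation}
For $p>0$ this says that $f^p$ is concave in the variables $r_i^p$, and for
$p=0$ that $\log f$ is concave in the variables $\log r_i$. We call $f$
{\bf $p$-super-additive} if
$$
f(r)\oplus_p f(\tilde r)\le f(r\oplus_p\tilde r)
$$
whenever the three points are in its domain. For $p>0$ the two properties are
equivalent if $f$ is homogeneous on $\R_+^d$. (Homogeneous will always mean of
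degree one.) Inequality \eqref{eq:PP} is the case $p=1$ of the following.

\begin{theorem}
The function
$$
F(R,a,b)=R\,\sin^{-1}\sqrt{\frac{ab}{(R+a)(R+b)}}
$$
is $p$-concave if and only if $p\ge0$. For $p\ge0$, equality holds in
\eqref{eq:pconc} if and only if the two triples are proportional.
\end{theorem}

Now let $C_1,C_2,C_3$ be circles with radii $r=(r_1,r_2,r_3)$ in the Euclidean
plane, the hyperbolic plane or the unit sphere. For $\{i,j,l\}=\{1,2,3\}$ let
$C_j$ and $C_l$ meet at a fixed exterior angle $\Theta_i\in[0,\pi)$. This means
that their radii to a common point make the angle $\pi-\Theta_i$, so
$\Theta_i=0$ is tangency. These data determine the distances between the
centers. We say that the triangle of centers {\em exists} if the distances are
the sides of a nondegenerate triangle, and then $\theta$ denotes its angle at
the center of $C_1$. Put $\Sigma=\Theta_1+\Theta_2+\Theta_3$.

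If $\Sigma<\pi$, the three discs leave a gap, which is a circular triangle.
Let $L(r)$ be the length of its side on $C_1$, that is, of the arc of $C_1$
inside the angle $\theta$ and outside the other two discs. In the two planes
the triangle of centers then exists for all radii. On the sphere, consider the
set of $r\in(0,\pi)^3$ for which it exists, and let $\Omega$ be the component
that contains the small radii. For tangent circles
$\Omega=\{r_1+r_2+r_3<\pi\}$.

\begin{theorem}
Let $\Sigma<\pi$.
\begin{enumerate}
\item[\rm(E)] In the Euclidean plane, $L$ is $p$-concave for every $p\ge0$,
with equality in \eqref{eq:pconc} only for proportional triples.
\item[\rm(H)] In the hyperbolic plane, $L$ is $p$-concave for every $p\ge0$.
\item[\rm(S)] On the sphere, $L$ is $p$-super-additive on $\Omega$ for every $p>0$.
\end{enumerate}
\end{theorem}

For the central angle define
$$
p(\Theta)=
\begin{cases}
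0 & \text{if }\Theta_2=\Theta_3=0,\text{ or if }\Theta_2\Theta_3=0\text{ and }\Sigma=\pi,\\[2pt]
1 & \text{in all other cases with }\Sigma\le\pi,\\[2pt]
\dfrac{2\sin\Theta_2\sin\Theta_3}{\cos\Theta_1+\cos(\Theta_2-\Theta_3)}
  & \text{if }\Sigma>\pi .
\end{cases}
$$
It is used only under the first two conditions in (A) below, and then the last
value lies in $(1,2]$.

\begin{theorem}
Let $\Theta_1,\Theta_2,\Theta_3\in[0,\pi)$ and $p\ge0$. Statements {\rm(A)},
{\rm(E)} and {\rm(H)} are equivalent, and for $p>0$ they are also equivalent
to {\rm(S)}. Each inequality is required whenever the three triangles in it
exist.
\begin{enumerate}
\item[\rm(A)] $\Theta_2,\Theta_3\le\pi/2$, \
$\cos\Theta_1+\cos\Theta_2\cos\Theta_3\ge0$, \ and \ $p\ge p(\Theta)$.
\item[\rm(E)] In the Euclidean plane, $r_1\theta$ is $p$-concave.
\item[\rm(H)] In the hyperbolic plane, $\theta\sinh r_1$ is $p$-concave.
\item[\rm(S)] On the sphere, $r_1\theta$ is $p$-super-additive for radii less than $\pi/2$.
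\end{enumerate}
Under {\rm(A)}, the Euclidean and hyperbolic triangles exist for all radii.
\end{theorem}

These theorems have two geometric consequences.

\medskip\noindent
{\bf (1)} The form of \eqref{eq:PP} that compares three triangles holds
unchanged on the sphere.

\begin{corollary}
Let three spherical triangles have sides $(X,Y,Z)$, $(X',Y',Z')$ and
$(X+X',Y+Y',Z+Z')$. Let $\alpha,\alpha',\alpha''$ be the angles opposite to
their third sides. Then
$$
\alpha\,(X+Y-Z)+\alpha'\,(X'+Y'-Z')\le\alpha''\,(X+X'+Y+Y'-Z-Z').
$$
\end{corollary}

\noindent
{\bf (2)} Surround a circle of radius $R$ by a closed chain of circles with
radii $r=(r_1,\dots,r_n)$, all intersection angles being fixed in $[0,\pi/2]$.
Fix $\alpha>0$. Suppose that for each $r$ there is a largest $R$ for which the
$n$ central angles add up to at least $\alpha$, and call it $f(r)$. For
$\alpha=2\pi$ this is Thurston's relaxation step.

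\begin{corollary}
In the Euclidean and hyperbolic planes, $f$ is $p$-concave as soon as $p\ge1$
and $p\ge p(\Theta)$ for each of the $n$ triangles. In particular, the
Euclidean relaxation step is always $2$-super-additive, and it is
super-additive if $\Sigma\le\pi$ in every triangle.
\end{corollary}

\section{Power means}

For $p\ge0$, let $\cC_p$ be the class of $p$-concave functions on the orthants
$\R_+^d$ that are nondecreasing in each variable and satisfy $f(tr)\le tf(r)$
for $t\ge1$. For a smooth positive function of one variable put
$\cE(a)=af'(a)/f(a)$. Differentiating twice shows that $f$ is $p$-concave if
and only if
\begin{equation}\label{eq:el}
a\,\cE'\le p\,\cE(1-\cE).
\end{equation}
In particular $f\in\cC_0$ if $\cE$ is nonincreasing with values in $[0,1]$. An
example is $\tanh a$, for which $\cE=2a/\sinh 2a$.

\begin{lemma}
\begin{enumerate}
\item[\rm(a)] $\cC_p$ is closed under composition and under positive finite
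pointwise limits. Let $w_i\ge0$. The class $\cC_0$ contains the monomials
$C\prod x_i^{w_i}$ with $C>0$ and $\sum w_i\le1$, and the functions
$(\sum w_ix_i^{-\mu})^{-1/\mu}$ with $\mu>0$ and $w\neq0$. The class $\cC_1$
contains $\sum x_i$.
\item[\rm(b)] $\cC_p\subset\cC_{p'}$ for $p'>p$. For $p>0$, every positive
$p$-concave function on $\R_+^d$ is in $\cC_p$.
\item[\rm(c)] Let $p>0$, and let $g_1,\dots,g_d$ be $p$-super-additive on some
domain. Then so is $f(g_1,\dots,g_d)$ for every homogeneous $f\in\cC_p$. So is
the product of $g_1$ with any positive nondecreasing function.
\end{enumerate}
\end{lemma}

\pf{} Parts (a) and (c) follow from the definitions and H\"older's inequality.

For (b), let first $f\in\cC_0$. The supporting affine functions of $\log f$,
in the variables $\log r_i$, have nonnegative slopes whose sum is at most $1$.
So $f$ is a minimum of monomials as in (a), and these are concave in the
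variables $r_i^{p'}$ after being raised to the power $p'$.

Next let $p>0$, and let $f$ be positive and $p$-concave. The supporting affine
functions of $f^p$, in the variables $r_i^p$, are positive on the orthant, so
their coefficients are nonnegative. Hence $f$ is a minimum of functions
$(w_0+\sum w_ir_i^p)^{1/p}$ with all $w_i\ge0$. By Minkowski's inequality these
belong to $\cC_{p'}$ for all $p'\ge p$. \qd

Put $G(x,y)=x\tan^{-1}(y/x)$. Let $B(x,y)$ be the Schwab--Borchardt mean, the
common limit of
$$
x_0=x,\quad y_0=y,\qquad x_{n+1}=\tfrac12(x_n+y_n),\quad y_{n+1}=\sqrt{x_{n+1}y_n}.
$$
The limit exists because the intervals between $x_n$ and $y_n$ are nested, and
each is at most half as long as the previous one.

\begin{lemma}
The functions $G(u,v)$ and $1/B(1/u,1/v)$ are homogeneous, strictly increasing
in each variable, and in $\cC_0$. Moreover,
\begin{equation}\label{eq:SB}
B(h\cot\alpha,\,h/\sin\alpha)=h/\alpha\qquad(h>0,\ 0<\alpha<\pi/2).
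\end{equation}
\end{lemma}

\pf{} For the function $\tan^{-1}t$ at $t=\tan\alpha$ we have
$\cE=\sin2\alpha/(2\alpha)$. This is decreasing and lies in $(0,1)$, which
gives the claims for $G$.

By Lemma 1(a) and induction, $1/x_n$ and $1/y_n$ are $\cC_0$ functions of
$(1/x,1/y)$. Hence so is their limit. Increasing $x$ or $y$ increases both
$x_1$ and $y_1$ strictly, so $B$ is strictly increasing by homogeneity.
Finally, one step of the iteration replaces $(h,\alpha)$ in \eqref{eq:SB} by
$(h/2,\alpha/2)$, and the formula follows in the limit. \qd

\pf{ of Theorem 1} We have
$$
F=G(R,\rho),\qquad \rho=\Bigl(\frac1{Ra}+\frac1{Rb}+\frac1{ab}\Bigr)^{-1/2},
$$
where $\rho$ is the inradius of the triangle of centers. By Lemmas 1 and 2,
$F\in\cC_0$. Equality in \eqref{eq:pconc} for $p=0$ forces equality in
H\"older's inequality for $\rho^{-2}$, and so the triples are proportional.

Let $p>0$. Write $r=tu$ and $\tilde r=\tilde t\tilde u$ with
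$F(u)=F(\tilde u)=1$, and put $\mu=\lambda t^p/M_p(t,\tilde t)^p$. The
inequality of arithmetic and geometric means gives, coordinatewise,
\begin{equation}\label{eq:norm}
M_p(r,\tilde r)=M_p(t,\tilde t)\bigl(\mu u^p+(1-\mu)\tilde u^p\bigr)^{1/p}
\ge M_p(t,\tilde t)\,u^\mu\tilde u^{1-\mu}.
\end{equation}
Hence $F(M_p(r,\tilde r))\ge M_p(t,\tilde t)$, strictly unless $u=\tilde u$.
Proportional triples give equality by homogeneity.

Finally, $F(1,ta,t)/t\to\sqrt a$ as $t\to0$, and by \eqref{eq:el} the function
$\sqrt a$ is not $p$-concave for $p<0$. \qd

\section{Reducing to algebraic functions}

We treat the three geometries together. In the Euclidean, hyperbolic and
spherical case respectively, put
$$
\kappa=0,\,-1,\,1,\qquad \sn t=t,\ \sinh t,\ \sin t,\qquad
k_i=1/r_i,\ \coth r_i,\ \cot r_i .
$$
Let $h=1/\sn r_1$, so that $h^2=k_1^2+\kappa$. Write $c_i=\cos\Theta_i$,
$s_i=\sin\Theta_i$ and $\gamma_i=c_i+c_jc_l$, and put
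\begin{gather*}
D=\gamma_1^2-s_2^2s_3^2=c_1^2+c_2^2+c_3^2+2c_1c_2c_3-1,\\
n_2=k_2+c_3k_1,\quad n_3=k_3+c_2k_1,\qquad z_2=n_2+is_3h,\quad z_3=n_3+is_2h,\\
Q(k)=\sum_{i}s_i^2k_i^2+2(\gamma_1k_2k_3+\gamma_2k_3k_1+\gamma_3k_1k_2).
\end{gather*}
Expanding gives
\begin{equation}\label{eq:Delta}
\Delta:=Q(k)-\kappa D=s_2^2n_2^2+s_3^2n_3^2+2\gamma_1n_2n_3-Dh^2 .
\end{equation}

For $j=2,3$, let $d_j$ be the distance between the centers of $C_1$ and $C_j$.
Let $2\varphi_j$ be the angular size of the arc of $C_1$ covered by the $j$-th
disc. The law of cosines, applied to the two centers and a common point of the
two circles, gives
$$
\sn d_j=|z_j|\,\sn r_1\,\sn r_j,\qquad \varphi_j=\arg z_j .
$$
Applied to the triangle of centers, it gives
$|z_2z_3|\cos\theta=n_2n_3-\gamma_1h^2$. By \eqref{eq:Delta},
$|z_2z_3|^2-(n_2n_3-\gamma_1h^2)^2=h^2\Delta$. So the triangle exists if and
only if $\Delta>0$, and then
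\begin{equation}\label{eq:angles}
\begin{aligned}
|z_2z_3|\,e^{i\theta}&=n_2n_3-\gamma_1h^2+ih\sqrt\Delta,\\
|z_2z_3|\,e^{i(\varphi_2+\varphi_3)}&=n_2n_3-s_2s_3h^2+ih\ell,
\qquad \ell=s_2n_2+s_3n_3 .
\end{aligned}
\end{equation}

For the rest of this section let $\Sigma<\pi$. Then
$$
\gamma_i-s_js_l=2\cos\frac\Sigma2\,\cos\frac{\Theta_j+\Theta_l-\Theta_i}2>0 .
$$
Thus all $\gamma_i$ are positive, and so are $\delta=\gamma_1-s_2s_3$,
$\delta'=\gamma_1+s_2s_3$ and $D=\delta\delta'$. In particular $\Delta>0$ for
all radii in the two planes.

By \eqref{eq:Delta} with $\kappa=0$, the form $Q$ has signature $(+,-,-)$. Let
$\Gamma$ be the component of $\{Q>0\}$ that contains $\R_+^3$. It is a convex
cone, and its closure contains the coordinate vectors $e_i$. If
$\langle\,,\rangle$ is the bilinear form of $Q$, the linear forms
$q_i=\langle e_i,k\rangle$ are therefore positive on $\Gamma$. Their
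coefficients are nonnegative, and
$$
q_2=s_2^2n_2+\gamma_1n_3,\qquad q_3=s_3^2n_3+\gamma_1n_2,\qquad
s_3q_2+s_2q_3=\delta'\ell .
$$
On the sphere, $\Omega=\{r: k\in\Gamma,\ Q(k)>D\}$. Decreasing the radii of a
point of $\Omega$ keeps it in $\Omega$.

\begin{lemma}
There is a homogeneous function $\Lambda\in\cC_0$, depending only on the
angles and strictly increasing in its last variable, such that in all three
geometries
$$
L=\Lambda\bigl(1/q_2,\,1/q_3,\,1/\sqrt\Delta\,\bigr).
$$
\end{lemma}

\pf{} We have $\varphi_2,\varphi_3\in[0,\pi)$; for instance, if $s_3=0$ then
$n_2=q_3/\gamma_1>0$. Put $\varphi=\varphi_2+\varphi_3$. Since $\ell\ge0$ and
$\delta>0$, formula \eqref{eq:angles} shows that $\sin\varphi\ge0$ and
$\cos\varphi>\cos\theta$. So $\psi=\theta-\varphi$ lies in $(0,\pi)$, and
$L=\psi/h$. Again by \eqref{eq:angles},
$$
N:=h\cot\frac\psi2=h\,\frac{\sin\theta+\sin\varphi}{\cos\varphi-\cos\theta}
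=\frac{\ell+\sqrt\Delta}{\delta}=\frac{s_3q_2+s_2q_3+\delta'\sqrt\Delta}{D}.
$$
Next,
$$
2(q_2q_3+s_2s_3\Delta)=\delta'(\ell^2+\Delta+\delta^2h^2),
$$
because both sides equal
$2\delta'(s_2^2n_2^2+s_3^2n_3^2)+2\delta'^2n_2n_3-2s_2s_3Dh^2$. Adding
$2\delta'\ell\sqrt\Delta$ to both sides, we find that $P=h/\sin(\psi/2)$
satisfies
$$
P^2=N^2+h^2=\frac{2}{\delta D}\,\bigl(q_2+s_2\sqrt\Delta\,\bigr)\bigl(q_3+s_3\sqrt\Delta\,\bigr).
$$
By Lemma 1(a), $1/N$ and $1/P$ are homogeneous $\cC_0$ functions of
$(1/q_2,1/q_3,1/\sqrt\Delta)$. The first is strictly increasing in the last
variable. By \eqref{eq:SB} we have $L=2/B(N,P)$, and Lemma~2 finishes the
proof. \qd

\pf{ of Theorem 2} (E) The forms $q_2,q_3,Q$ have nonnegative coefficients. So
$1/q_2$, $1/q_3$ and $Q^{-1/2}$ are $\cC_0$ functions of $r$, and hence
$L\in\cC_0$. All three products $k_jk_l$ occur in $Q$. Therefore equality for
$p=0$ forces the triples to be proportional, and \eqref{eq:norm} extends this
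to $p>0$.

(H) Here $1/k_i=\tanh r_i\in\cC_0$ and $\Delta=Q+D$ with $D>0$. The same
argument gives $L\in\cC_0$, and Lemma 1(b) applies.

(S) Let $f$ be one of $q_2,q_3,Q$. On $\Gamma$, each derivative
$\partial_i\log f$ is nonnegative, and it is nonincreasing in each $k_j$. This
is clear for the linear forms. For $Q$ it amounts to
$$
\langle e_i,e_j\rangle\,Q(k)\le 2\langle e_i,k\rangle\langle e_j,k\rangle .
$$
To see this, normalize $Q(k)=1$ and write $e_i=q_ik+u_i$ with
$\langle u_i,k\rangle=0$. The form $-Q$ is positive definite on the orthogonal
complement of $k$, and $-Q(u_i)\le q_i^2$. So $\langle u_i,u_j\rangle\le q_iq_j$,
as required.

Since $\cot r_i\le1/r_i$ and $\sin r_i\le r_i$, it follows that on $\Omega$
$$
\frac{\partial}{\partial r_i}\log\frac{f(1/r)}{f(\cot r)}
=\frac{(\partial_i\log f)(\cot r)}{\sin^2r_i}-\frac{(\partial_i\log f)(1/r)}{r_i^2}\ge0 .
$$
The quotient $Q/(Q-D)$, evaluated at $\cot r$, is also nondecreasing in $r$.
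Thus each of $1/q_2$, $1/q_3$, $1/\sqrt\Delta$ is its Euclidean counterpart
times a positive nondecreasing function. By Lemma 1(c) all three are
$p$-super-additive for every $p>0$, and so is $L$. \qd

\pf{ of Corollary 1} A spherical triangle with sides $X,Y,Z$ is the triangle of
centers of three tangent circles. Their radii are linear in the sides and have
sum less than $\pi$, and $r_1=(X+Y-Z)/2$. The function
$r_1\theta=(r_1/\sin r_1)L$ is super-additive by Theorem 2 and Lemma~1(c). \qd

\section{The central angle}

When $\Sigma>\pi$ there is no gap, and we need estimates of second
derivatives. Fix $0\le m<1$ and put
$$
p=\frac2{1+m},\qquad \nu=p-1=\frac{1-m}{1+m},\qquad
\vartheta(x,y)=\cos^{-1}\frac{1-mxy}{\sqrt{(1+x^2)(1+y^2)}}\quad(x,y>0).
$$
This value of $p$ is kept in Lemmas 4 and 5. Write $(x_1,x_2)=(x,y)$ and
$$
v_1=x\vartheta_x,\quad v_2=y\vartheta_y,\quad V=v_1+v_2,\quad
\omega_j=\frac{x_j^2}{1+x_j^2}.
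$$
Define two quadratic forms in $\alpha=(\alpha_1,\alpha_2)$ by
\begin{align*}
\cH(\alpha)&=x^2\vartheta_{xx}\alpha_1^2+2xy\vartheta_{xy}\alpha_1\alpha_2+y^2\vartheta_{yy}\alpha_2^2,\\
\cK(\alpha)&=\cH(\alpha)-\nu\sum v_j\alpha_j^2+\frac\nu\vartheta\Bigl(\sum v_j\alpha_j\Bigr)^2 .
\end{align*}

\begin{lemma}
We have $v_1,v_2>0$, and
$$
V\le\vartheta\le\sum v_j(1+x_j^2),\qquad \cK(\alpha)\le-2\sum v_j\omega_j\alpha_j^2 .
$$
\end{lemma}

\pf{} Put
$$
W_0^2=x^2+y^2+2mxy,\qquad W^2=W_0^2+(1-m^2)x^2y^2,\qquad
\epsilon=\frac{(1-m^2)x^2y^2}{W^2}.
$$
Then $\sin\vartheta=W/\sqrt{(1+x^2)(1+y^2)}$, and differentiation gives
$$
v_1=\frac{x(x+my)}{(1+x^2)W},\qquad
xy\,\vartheta_{xy}=-\frac\epsilon W,\qquad
x^2\vartheta_{xx}=\frac\epsilon W-(\epsilon+2\omega_1)v_1,
$$
with symmetric formulas in $y$. Hence
\begin{equation}\label{eq:H}
\cH(\alpha)=\frac\epsilon W(\alpha_1-\alpha_2)^2-\sum(\epsilon+2\omega_j)v_j\alpha_j^2 .
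\end{equation}
In particular $\cH(1,1)<0$. So $t\mapsto\vartheta(tx,ty)$ is positive and
concave on $(0,\infty)$, which gives $V\le\vartheta$.

Next, $\sqrt{(1+x^2)(1+y^2)}\ge1+xy$ and $W_0^2\ge2(1+m)xy$. Therefore
$$
\vartheta\le2\tan\frac\vartheta2=\frac{2W}{\sqrt{(1+x^2)(1+y^2)}+1-mxy}
\le\frac{2W}{2+(1-m)xy}\le\frac{W_0^2}{W}=\sum v_j(1+x_j^2).
$$

For the last claim let $Z=(x+my)(y+mx)$, so that $Z\ge(1+m)^2xy$. Then
\begin{equation}\label{eq:key}
\frac\epsilon W\Bigl(\frac1{v_1}+\frac1{v_2}\Bigr)
=\epsilon\Bigl(1+\frac{W^2}{xyZ}\Bigr)=\epsilon+\frac{(1-m^2)xy}{Z}\le\epsilon+\nu .
\end{equation}
Insert the identity
$$
\sum v_j\alpha_j^2=\frac{v_1v_2}{V}(\alpha_1-\alpha_2)^2+\frac1V\Bigl(\sum v_j\alpha_j\Bigr)^2
$$
and \eqref{eq:H} into the definition of $\cK$. This gives
$$
\cK+2\sum v_j\omega_j\alpha_j^2
=\Bigl(\frac\epsilon W-(\epsilon+\nu)\frac{v_1v_2}V\Bigr)(\alpha_1-\alpha_2)^2
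+\Bigl(\frac\nu\vartheta-\frac{\epsilon+\nu}V\Bigr)\Bigl(\sum v_j\alpha_j\Bigr)^2 .
$$
The first coefficient is nonpositive by \eqref{eq:key}, and the second because
$V\le\vartheta$. \qd

\begin{lemma}
Let $\Phi(u_0,u_1,u_2)=u_0\,\vartheta(u_1/u_0,u_2/u_0)$. Then both $\Phi$ and
the function $\Phi(\sinh R,\tanh a_1,\tanh a_2)$ of $(R,a_1,a_2)$ are in $\cC_p$.
\end{lemma}

\pf{} For a positive function $f$ along a curve put
$$
\cD f=\frac{(f^p)''}{pf^p}=\frac{f''}f+\nu\Bigl(\frac{f'}f\Bigr)^2 .
$$
By Lemma 1(b), it suffices to show that $\cD f\le0$ along every curve on which
$\cD$ vanishes for each variable of $f$. Put $\beta_j=u_j'/u_j$,
$\alpha_j=\beta_j-\beta_0$ and $x_j=u_j/u_0$. The chain rule gives
\begin{equation}\label{eq:chain}
\vartheta\,\cD\Phi=\cK(\alpha)+(\vartheta-V)\,\cD u_0+v_1\cD u_1+v_2\cD u_2 .
\end{equation}
With Lemma 4 this proves the first claim.

Now let $u_0=\sinh R$ and $u_j=\tanh a_j$, where $\cD R=\cD a_j=0$. Since
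$0\le\nu\le1$ and $\sinh t\cosh t\ge t$,
\begin{equation}\label{eq:sinh}
\begin{aligned}
\cD u_0&=\beta_0^2\Bigl[\tanh^2R+\nu\Bigl(1-\frac{\tanh R}R\Bigr)\Bigr]\le2\beta_0^2\tanh^2R,\\
\cD u_j&=\beta_j^2\Bigl[-2\sinh^2a_j+\nu\Bigl(1-\frac{\sinh a_j\cosh a_j}{a_j}\Bigr)\Bigr]
\le-2\beta_j^2\sinh^2a_j .
\end{aligned}
\end{equation}
From $x_j=\tanh a_j/\sinh R$ we get
$1/\omega_j+1/\sinh^2a_j=\coth^2R/x_j^2$. So the Cauchy--Schwarz inequality
yields
$$
\omega_j(\beta_j-\beta_0)^2+\beta_j^2\sinh^2a_j\ge\beta_0^2\,x_j^2\tanh^2R .
$$
Combining this with \eqref{eq:chain}, \eqref{eq:sinh} and Lemma 4,
$$
\vartheta\,\cD\Phi\le2\beta_0^2\tanh^2R\,\Bigl(\vartheta-V-\sum v_jx_j^2\Bigr)\le0 .
$$
\qd

\begin{lemma}
Let $w_i\ge0$ and $\sum w_i\ge1$. The function $a(r)>0$ defined by
$\coth a=\sum w_i\coth r_i$ is concave, and so belongs to $\cC_1$.
\end{lemma}

\pf{} Put $k=\coth a$ and $k_i=\coth r_i$. Along a straight line,
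$$
(k^2-1)a'=\sum w_i(k_i^2-1)r_i',\qquad
(k^2-1)a''=2k(k^2-1)a'^2-2T,
$$
where $T=\sum w_ik_i(k_i^2-1)r_i'^2$. By the Cauchy--Schwarz inequality,
$\sum w_i/k_i\ge(\sum w_i)^2/k\ge1/k$, and
$$
(k^2-1)^2a'^2\le T\sum w_i\Bigl(k_i-\frac1{k_i}\Bigr)\le T\Bigl(k-\frac1k\Bigr).
$$
Hence $a''\le0$. \qd

\pf{ of Theorem 3, sufficiency} Assume (A). Let $A$ denote $r_1\theta$ or
$\theta\sinh r_1$, as in the statement. All $k_i$ are positive and
$c_2,c_3\ge0$, so $n_2,n_3>0$. Note that
$\gamma_1-s_2s_3=\cos\Theta_1+\cos(\Theta_2+\Theta_3)$ has the sign of
$\pi-\Sigma$.

In the Euclidean plane and on the sphere, put $y_j=r_1\tan\varphi_j$. If
$s_3>0$, then $y_2$ equals
$$
\frac{s_3}{1/r_2+c_3/r_1}\qquad\text{and}\qquad
\frac{r_1}{\sin r_1}\cdot\frac{s_3}{\cot r_2+c_3\cot r_1}
$$
respectively. The first function is in $\cC_0$. The second is
$p$-super-additive for every $p>0$ by Lemma 1(c), since $\tan t/t$ and
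$t/\sin t$ are increasing. The same holds for $y_3$ if $s_2>0$.

\medskip\noindent
{\bf (I) $\Sigma\le\pi$.} Here $\theta=\psi+\varphi_2+\varphi_3$. If
$\Sigma=\pi$, then $\Delta=\ell^2>0$ and $\psi=0$ by \eqref{eq:angles}. Also
$\varphi_2=0$ if $\Theta_3=0$, and $\varphi_3=0$ if $\Theta_2=0$. This splits
$A$ into at most three nonzero terms. We claim that each of them is in $\cC_0$
in the two planes, and is $p$-super-additive for every $p>0$ on the sphere.

The term with $\psi$ is $L$ in the planes and $(r_1/\sin r_1)L$ on the sphere,
so the proof of Theorem 2 covers it. In the Euclidean plane and on the sphere
we have $r_1\varphi_j=G(r_1,y_j)$, and Lemmas 1 and 2 apply. In the hyperbolic
plane, \eqref{eq:SB} gives
$$
\varphi_2\sinh r_1=\frac{s_3}{B(n_2,|z_2|)},\qquad
|z_2|^2=\bigl(k_1^2-\tfrac12\bigr)+\bigl(k_2^2-\tfrac12\bigr)+2c_3k_1k_2+c_3^2 .
$$
With $\tau=\tanh(t/2)$, the function
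$(\coth^2t-\frac12)^{-1/2}=2\tau/\sqrt{1+\tau^4}$ has
$$
\cE(t)=\frac{1-\tau^4}{1+\tau^4}\cdot\frac t{\sinh t},
$$
so it is in $\cC_0$. Hence $1/|z_2|$ and $1/n_2$ are in $\cC_0$, and by
Lemma 2 so is $\varphi_2\sinh r_1$. The term with $\varphi_3$ is symmetric.

This proves the claim. By Lemma 1, the sum $A$ has the required property for
all $p\ge1$. In the cases where $p(\Theta)=0$ there is only one nonzero term,
and no restriction on $p$ arises.

\medskip\noindent
{\bf (II) $\Sigma>\pi$.} Now $0\le\gamma_1<s_2s_3$. So $m=\gamma_1/(s_2s_3)$
lies in $[0,1)$, and $p(\Theta)=2/(1+m)$. Since $D<0$, formula
\eqref{eq:Delta} gives $\Delta>0$. By \eqref{eq:angles},
$$
\theta=\vartheta(\tan\varphi_2,\tan\varphi_3).
$$
In the Euclidean plane and on the sphere this says that
$A=\Phi(r_1,y_2,y_3)$. In the hyperbolic plane it says that
$$
A=\Phi(\sinh r_1,\tanh a_1,\tanh a_2),\qquad
\coth a_1=n_2/s_3,\quad \coth a_2=n_3/s_2,
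$$
and $a_1,a_2\in\cC_1$ by Lemma 6. In each case Lemmas 5 and 1 give the result
for all $p\ge p(\Theta)$. \qd

\pf{ of Theorem 3, necessity} If the Euclidean triangle exists for $r$, then
the hyperbolic and spherical ones exist for $tr$ when $t$ is small, and
$A(tr)/t$ tends to the Euclidean value. So each of (H) and (S) implies (E).
Assume (E), and take $r=(1,a,b)$. Then $\theta(a,b)$ is $p$-concave on every
rectangle on which it is defined. We pass to three limits.

\medskip\noindent
{\bf (i)} Suppose $s_3>0$, and let $b\to0$. The triangle exists for small $b$,
and
$$
\theta\to\arg(1+ae^{i\Theta_3})=s_3a\bigl(1-c_3a+O(a^2)\bigr).
$$
For this function $\cE=1-c_3a+O(a^2)$, so \eqref{eq:el} gives
$(p+1)c_3\ge0$. Thus $\Theta_3\le\pi/2$, and likewise $\Theta_2\le\pi/2$.

\medskip\noindent
{\bf (ii)} Suppose $s_1>0$. The triangle exists when $a$ and $b$ are large. As
$a\to\infty$,
$$
\cos\theta\to\frac{c_3/b-c_1}{\sqrt{1+2c_2/b+1/b^2}}=-c_1+\frac{\gamma_3}b+O(b^{-2}).
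$$
If $\gamma_3<0$, the limiting angle decreases strictly for large $b$ towards
$\pi-\Theta_1>0$. This is impossible, because a concave function on a
half-line that decreases somewhere tends to $-\infty$. So $\gamma_3\ge0$, and
likewise $\gamma_2\ge0$.

\medskip\noindent
{\bf (iii)} By \eqref{eq:angles}, as $t\to0$,
$$
\theta(ta,t)/t\to w(a)=\sqrt{s_3^2a^2+2\gamma_1a+s_2^2}
$$
wherever the radicand is positive. So $w$ is $p$-concave on each interval of
such $a$.

Suppose that $\gamma_1<0$. By (i), $c_1<0$, so $s_1>0$ and (ii) applies. The
identity
$$
c_1D=\gamma_2\gamma_3-s_1^2\gamma_1
$$
then shows that $D<0$. Thus $w$ is positive on $(0,\infty)$ and has a strict
minimum at $a=-\gamma_1/s_3^2$, contrary to $p$-concavity. Hence
$\gamma_1\ge0$.

For the function $w$, condition \eqref{eq:el} reads
$$
(s_2^2s_3^2-\gamma_1^2)\,a\le(p-1)(s_3^2a+\gamma_1)(s_2^2+\gamma_1a).
$$
If $\Sigma>\pi$, then $s_2s_3>\gamma_1$, and the choice $a=s_2/s_3$ gives
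$p\ge2/(1+m)=p(\Theta)$. If $\Sigma\le\pi$ and $p(\Theta)=1$, then
$\gamma_1>0$ and, by symmetry, we may assume $s_2>0$. Letting $a\to0$ gives
$p\ge1$. This proves (A). \qd

\pf{ of Corollary 2} Non-obtuse angles satisfy the first two conditions of
(A), and have $p(\Theta)\le2$. Let $\sigma(R,r)$ be the sum of the central
angles. By Theorem 3 and Lemma 1, $\sigma\sn R$ is $p$-concave in $(R,r)$. On
the other hand $\sn M_p(R,\tilde R)\le M_p(\sn R,\sn\tilde R)$. For $\sinh$
this holds because the expression for $\cD u_0$ in \eqref{eq:sinh} is
nonnegative whenever $\nu=p-1\ge0$. Hence the set
$\{(R,r):\sigma\ge\alpha\}$ is closed under $M_p$, and $f$ is $p$-concave. In
the Euclidean plane $f$ is also homogeneous. \qd

\begin{remark}\rm
The exponent $2$ in Corollary 2 cannot be lowered uniformly in $n$. Take all
angles equal to $\pi/2$, $\alpha=2\pi$, $n$ even, and radii alternating
between $a$ and $b$. Then $2\pi f/n\to\sqrt{a^2+b^2}$ as $n\to\infty$, and the
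limit is $p$-concave only for $p\ge2$.
\end{remark}

\begin{remark}\rm
The differences between the statements (E), (H) and (S) are needed. For
tangent hyperbolic circles $L\le1$, so $L$ is not $p$-super-additive. Also
$r_1\theta\to0$ as $r_1\to\infty$, so $r_1\theta$ is not $p$-concave for any
$p>0$.

On the sphere, take three mutually orthogonal circles. If all radii equal $t$,
then $\theta\sin t/t$ tends to $\pi/3$ as $t\to0$, and to $1$ as
$t\to\pi/2$. So in Theorem 3 the factor $r_1$ cannot be replaced by
$\sin r_1$. Nor can the bound on the radii be dropped. Indeed, as $r_3\to0$
the function $r_1\theta$ tends to $r_1\cot^{-1}(\sin r_1\cot r_2)$, which is
not monotone in $r_1$ when $r_2$ is near $\pi$.
\end{remark}

\begin{remark}\rm
By Theorem 1, the exponent $0$ is the best one valid for all the angles in
Theorem 2. We have not determined the best negative exponent, where there is
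one, for an individual triple of angles in Theorem 2, or for the degenerate
triples with $\Theta_2\Theta_3=0$ and $\Sigma=\pi$ in Theorem 3.
\end{remark}

\end{document}
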